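\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cb}{C_b^\infty}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Reflected Stratonovich equations\\ characterize semimartingales}
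\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse to the Wong--Zakai theorem for equations with
reflecting boundary. A c\`adl\`ag process is a semimartingale if and
only if the reflected Stratonovich equations which it drives, with
smooth coefficients on convex domains, are Lipschitz in probability in
the starting point. For drivers which are rough paths of any order we
also give a necessary and sufficient condition for pathwise uniqueness.
For deterministic drivers the same condition is equivalent to the
convergence of approximations of Wong--Zakai type.
\end{abstract}

\section{Introduction}

Let $D$ be a domain in $\R^d$ and let $Z$ be an $m$-dimensional
process. The subject of this paper is the stochastic differential
equation (SDE)
\begin{equation}\label{sde}
X_t=x+\int_0^tb(X_s)\,ds+\int_0^tf(X_s)\circ dZ_s+K_t,\qquad t\in[0,1],
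\end{equation}
in which $X$ is kept in $\bar D$ by a process $K$ of bounded variation,
acting along inward normals. We ask for which drivers $Z$ equations of
this form are well posed.

When $D=\R^d$, the class of good drivers is very large. Wong and Zakai
\cite{WZ} showed that for Brownian $Z$ the solution is the limit of the
solutions driven by polygonal approximations of $Z$. Kurtz, Pardoux and
Protter \cite{KPP} treated semimartingales with jumps. By the results
of Doss \cite{Do} and Sussmann \cite{Su} for scalar noise, and of Lyons
\cite{Ly} in general (see also \cite{CF,FV}), the semimartingale
property is not needed at all. For smooth coefficients, every
continuous scalar path and every geometric rough path gives solutions
which are smooth in $x$.

With reflection, existence and uniqueness for Brownian drivers are due
to Tanaka \cite{Ta}, Lions and Sznitman \cite{LSz} and Saisho
\cite{Sa}, and Wong--Zakai theorems were proved in \cite{AS,DP,ES}.
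S\l omi\'nski \cite{Sl} developed the theory of (\ref{sde}) for
semimartingales with jumps, on domains satisfying conditions (A) and
(B) of Section 2. He proved existence, uniqueness, convergence of
Wong--Zakai approximations, and stability along sequences of drivers
satisfying condition (UT). Several authors have tried to free this
theory from the semimartingale assumption. Aida \cite{A1,A2} proved
existence under (A) and (B) for rough paths of finite $p$-variation,
$p<3$ (see also \cite{CMR}). Uniqueness was proved by Falkowski and
S\l omi\'nski \cite{FS} for $p<2$ in orthants, and by Deya, Gubinelli,
Hofmanov\'a and Tindel \cite{DGHT} for $p<3$ on the half-line. Gassiat
\cite{Ga} showed that it may fail in a half-plane when $p>2$, and found
the critical modulus of continuity for the equation in his example.
These results do not tell how far beyond semimartingales the theory
extends in general domains.

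In the present paper we answer this question. Our main result (Theorem
\ref{thm1}) says that Lipschitz stability does not extend at all. For
an arbitrary c\`adl\`ag process $Z$, on which no regularity is assumed,
the following two statements are equivalent.
\begin{itemize}
\item $Z$ is a semimartingale in its own filtration.
\item For all smooth bounded coefficients and all convex domains
satisfying (B), the Wong--Zakai approximations converge in probability,
and the quotients $|X^x_1-X^{x'}_1|/|x-x'|$ of their limits are bounded
in probability, locally uniformly in $x,x'$.
\end{itemize}
The coefficients here are deterministic and autonomous, and it is
enough to test one domain, the product of $\R^{m+2}$ with a circular
cone in $\R^3$. In the same sense condition (UT) is necessary for
uniform stability. As an example, the sum of a Brownian motion and an
independent fractional Brownian motion of index $H>1/2$ gives Lipschitz
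stable equations exactly when $H>3/4$.

Uniqueness holds for a somewhat larger class, which we also determine
(Theorem \ref{thm2}). Let $\bZ$ be an adapted geometric rough path of
any order, and allow adapted drifts of bounded variation. Then pathwise
uniqueness fails for some reflected equation if and only if there are
stopping times $\tau_1\ge\tau_2\ge\dots$ and
$\F_{\tau_{j+1}}$ measurable vectors $h_j$ with $|h_j|\le1$ such that
\begin{equation}\label{arb}
\PP\Big(\liminf_{n\to\infty}\frac1{\log n}\sum_{j=1}^n
\la h_j,\bZ_{\tau_j}-\bZ_{\tau_{j+1}}\ra>0\Big)>0 .
\end{equation}
Thus Lipschitz stability fails when bounded strategies can make
unbounded gains, and uniqueness fails when they can gain an amount of
order $\log n$ in $n$ steps.

Both results come from one mechanism. The rate at which the noise
separates two solutions depends on the direction of their difference.
Near the vertex of a circular cone, a very small drift can use the
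reflection to turn this direction with almost no loss of length. So the
logarithm of the distance between two solutions can be made to follow
any elementary stochastic integral of $Z$, and the
Bichteler--Dellacherie theorem applies. That many projections can turn
a vector at little cost is a classical fact, used for instance in
\cite{KP}. The idea of combining linear noise with a drift which acts
in infinitely many cycles accumulating at one time is taken from
Gassiat \cite{Ga}. Other restricted classes of integrands which suffice
in the Bichteler--Dellacherie theorem can be found in \cite{ArS,BS}.

The paper has three further sections. Section 2 recalls known results
and contains three lemmas on the circular cone. Section 3 gives the
characterizations of semimartingales and of (UT). Section 4 deals with
uniqueness and approximation for rough drivers.

We use the following notation. The time interval is $[0,1]$, drivers
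start at $0$, and filtrations satisfy the usual conditions. $\Cb$ is
the class of smooth maps which are bounded together with each of their
derivatives. The variation of $k$ on $[s,t]$ is $|k|_{[s,t]}$, and
$|k|_t=|k|_{[0,t]}$. For a vector semimartingale we put
$[Z]=\sum_i[Z^i]$. The letters $c,C$ denote positive constants which
may change from line to line.

\section{Preliminaries}

For $x\in\partial D$ and $r>0$ let $\cN_{x,r}$ be the set of unit
vectors $\bn$ such that
\begin{equation}\label{normal}
\la y-x,\bn\ra+\frac1{2r}|y-x|^2\ge0,\qquad y\in\bar D,
\end{equation}
and let $\cN_x=\bigcup_{r>0}\cN_{x,r}$. The conditions of
\cite{LSz,Sa} are as follows.
\begin{description}
\item[\rm(A)] For some $r_0>0$ we have $\cN_x=\cN_{x,r_0}\ne\emptyset$
at all $x\in\partial D$.
\item[\rm(B)] For some $\delta>0$ and $\beta\ge1$, each
$x\in\partial D$ has a unit vector $\mathbf l_x$ such that
$\la\mathbf l_x,\bn\ra\ge1/\beta$ whenever $\bn\in\cN_y$,
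$y\in\partial D$ and $|y-x|<\delta$.
\end{description}
Convex domains satisfy (A) with $r_0=\infty$.

Let $x$ be a c\`adl\`ag path in $\bar D$. A c\`adl\`ag path $k$ of
bounded variation with $k_0=0$ will be called {\em normal along} $x$ if
$dk=\bn\,d|k|$, where $x_t\in\partial D$ and $\bn_t\in\cN_{x_t}$ for
$d|k|$-almost all $t$. If also $x=y+k$, then $(x,k)$ solves the
Skorokhod problem with input $y$. If $k,k'$ are normal along $x,x'$,
then (A) gives
\begin{equation}\label{mono}
\la x-x',dk-dk'\ra\le\frac1{2r_0}|x-x'|^2\,(d|k|+d|k'|).
\end{equation}

\begin{remark}\label{rem1}{\rm
Let $(x,k)$ and $(x',k')$ solve the Skorokhod problem with inputs $y$
and $y'$.

(a) Under (A) and (B), $|k|_{[s,t]}\le|y|_{[s,t]}$ for continuous $y$
(\cite[Lemma 2.2]{Sl}).

(b) If $D$ is convex, then by \cite[Lemma 2.2]{Ta},
\begin{equation}\label{tanaka}
|x_t-x'_t|^2\le|y_t-y'_t|^2
+2\sup_{s\le t}|(y-y')_t-(y-y')_s|\,(|k|_t+|k'|_t).
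\end{equation}}
\end{remark}

For a semimartingale $Z$, the process $K$ in (\ref{sde}) is required to
be normal along $X$, and the integral is that of \cite{KPP,Sl}:
\[
\int_0^tf(X)\circ dZ=\int_0^tf(X_-)\,dZ+\frac12\int_0^tf'f(X_-)\,d[Z,Z]^c
+\sum_{s\le t}\phi(\Delta Z_s,X_{s-}).
\]
Here $\phi(z,x)=y(1)-x-f(x)z$, where $\dot y=f(y)z$ and $y(0)=x$.

The two Wong--Zakai schemes of \cite{Sl} make sense for any process
$Z$. Let $\bar Z^n$ be the linear interpolation of $Z$ at the points
$i/n$, and let $\Pi$ be a Borel nearest point projection on $\bar D$.
The process $\wh X^{n,x}$ starts at $x$, solves
$dX=b(X)\,dt+f(X)\,d\bar Z^n$ between the points $i/n$, and is replaced
by its image under $\Pi$ at each of these points. The process
$\bar X^{n,x}$ is the solution of (\ref{sde}) with $\bar Z^n$ in place
of $Z$.

\begin{remark}\label{rem2}{\rm(\cite[Theorems 3.1, 3.3, 4.1, 4.2]{Sl})
Assume (A), (B) and $b,f\in\Cb$. Let $Z$ be a semimartingale, and
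suppose that $D$ is convex or $Z$ is continuous. Then (\ref{sde}) has a
unique strong solution $(X^x,K^x)$. The variables $|K^x|_1$ are bounded
in probability as $x$ ranges over a bounded set, and
$\wh X^{n,x}_1\to X^x_1$ in probability. If $Z$ is continuous, then
also $\bar X^{n,x}_1\to X^x_1$ in probability. (In \cite{Sl} one has
$b=0$ and $m=d$. Our case is obtained by including time in the driver
and adding dummy coordinates.)}
\end{remark}

We now describe the cone. For $q\ge1$ write the points of
$E_q=\R^{q+2}$ as $y=(a,a',\xi)$ with $\xi\in\R^q$. Put
$\be=(1,1,0)/\sqrt2$ and
\[
Jy=(a',a,-\xi),\qquad
Q(y)=\la y,Jy\ra=2aa'-|\xi|^2=2\la y,\be\ra^2-|y|^2,
\]
\[
L_q=\{y:\ Q(y)>0,\ \la y,\be\ra>0\},\qquad
\Sigma=\{y\ne0:\ Q(y)\le-\tfrac35|y|^2\}.
\]
Then $L_q$ is the circular cone with axis $\be$ and half-angle $\pi/4$.
It is self-dual, so it satisfies (B) with $\mathbf l_x=\be$. The map
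$J$ is an isometry which preserves $\be$ and $L_q$. We call $w$
{\em null} if $Q(w)=0$, that is, if $w$ or $-w$ belongs to
$\partial L_q$.

Let $\nu\in\partial L_q$ be a unit vector and let $\rho>0$. Since
$\la\nu,J\nu\ra=0$, we have $\nu\in\cN_{\rho J\nu}$. Since
$Q(\rho J\nu+v)=2\rho\la\nu,v\ra+Q(v)$, we also have
\begin{equation}\label{inside}
\rho J\nu+v\in\bar L_q\qquad\mbox{if}\quad|v|\le\rho/2
\quad\mbox{and}\quad2\rho\la\nu,v\ra\ge|v|^2 .
\end{equation}

The noise will act through the linear maps
\[
G(s)(a,a',\xi)=\big(a,\ a'+\la s,\xi\ra+\tfrac12a|s|^2,\ \xi+as\big),
\qquad s\in\R^q.
\]
We have $G(s)=\exp A(s)$, where $A(s)(a,a',\xi)=(0,\la s,\xi\ra,as)$,
and $G(s+s')=G(s)G(s')$. These maps preserve $Q$ and $L_q$, and
$\|G(s)-I\|\le2|s|$ for $|s|\le1$. The first lemma assigns a direction
to each value $h$ of an integrand.

\begin{lemma}\label{lem1}
There is a continuous map $h\mapsto u(h)$ from the closed unit ball of
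$\R^q$ to the unit sphere of $E_q$ such that for $|s|\le1/20$,
\[
G(s)u(h)\in\Sigma\qquad and\qquad|G(s)u(h)|\ge\exp(\la h,s\ra/5).
\]
\end{lemma}
\begin{proof}
The function $r/(5/4+r^2)$ increases from $0$ to $4/9$ on $[0,1]$.
Hence there is a unique $\xi$ with $|\xi|\le1$ such that
$y=(1,-\frac12,\xi)$ satisfies $\xi/|y|^2=2h/5$. Put $u(h)=y/|y|$. Then
$Q(G(s)u(h))=Q(u(h))\le-4/5$ and $|G(s)u(h)|^2\le4/3$, which gives the
first claim. With $\theta=\la s,\xi\ra+|s|^2/2$ we have
$|G(s)y|^2=|y|^2+\theta+\theta^2$. Let $v=2\la h,s\ra/5$. As
$|y|^2\le9/4$,
\[
|G(s)u(h)|^2\ge1+v+\tfrac29|s|^2\ge1+v+v^2\ge e^v .
\]
\end{proof}

The next two lemmas show how reflection changes the direction.

\begin{lemma}\label{lem2}
Let $y,y'\in\Sigma$ and $0<\ve\le\log(|y|/|y'|)\le1$. There is a
polygonal line from $y$ to $y'$ with at most $C/\ve$ edges such that
each edge vector $w$ is null, and each point $v$ of that edge satisfies
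\[
|v|\le|y|,\qquad\la v,w\ra\le-c_1\ve|v||w| .
\]
Here $C$ and $c_1\in(0,1)$ are absolute constants.
\end{lemma}
\begin{proof}
We first show that, given $z\in\Sigma$, every $w\ne0$ is a sum of four
null vectors $w_j$ with
\begin{equation}\label{split}
\la z,w_j\ra=\la z,w\ra/4,\qquad|w_j|\le15|w| .
\end{equation}
Let $\tau$ be the normalized projection of $\be$ on $z^\perp$. Then
$Q(\tau)\ge3/5$. Each of the two vectors $u=w/2\pm10|w|\tau$ therefore
satisfies $|u|\le\frac{21}2|w|$ and $Q(u)\ge49|w|^2\ge|u|^2/3$. Write
$u=u^0\be+\vec u$ with $\vec u\perp\be$, so that
$(u^0)^2\ge2|\vec u|^2$. If $\zeta\perp Ju$, then
$\zeta^0u^0=\la\vec\zeta,\vec u\ra$. Hence
$2(\zeta^0)^2\le|\vec\zeta|^2$, that is, $Q(\zeta)\le-|\zeta|^2/3$.
Since $\dim E_q\ge3$, we can choose $\zeta$ orthogonal to $z$ and $Ju$
with $Q(\zeta)=-Q(u)/4$. Then $|\zeta|^2\le\frac34|u|^2$, and the four
vectors $u/2\pm\zeta$ are null and satisfy (\ref{split}).

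Join $y/|y|$ to $y'/|y'|$ by a curve $\omega:[0,1]\to\Sigma$ on the
unit sphere with speed at most $5$. (Go along a meridian to the equator
$\be^\perp$, along the equator, and along a meridian again.) Put
$l=\log(|y|/|y'|)$, $M=\lceil10^6/\ve\rceil$ and
$y_i=|y|e^{-li/M}\omega(i/M)$. For $w=y_{i+1}-y_i$ we have
\[
|w|\le6|y_i|/M,\qquad
2\la y_i,w\ra\le|y_{i+1}|^2-|y_i|^2\le-\ve|y_i|^2/M .
\]
Replace $w$ by four edges satisfying (\ref{split}) with $z=y_i$. Then
$|w_j|\le90|y_i|/M$, and the points $v$ of these edges satisfy
$|v-y_i|\le360|y_i|/M$. Consequently
\[
\la v,w_j\ra\le\Big(-\frac\ve{8M}+\frac{32400}{M^2}\Big)|y_i|^2
\le-\frac{\ve|y_i|^2}{16M}.
\]
So the norm decreases along the line, and the lemma holds with
$c_1=1/1440$.
\end{proof}

To a triple $\pi=(P,W,W')\in E_q^3$ and $s\in\R^q$ we attach the two
points
\[
x(\pi,s)=JG(s)P+G(s)W,\qquad x'(\pi,s)=JG(s)P+G(s)W'.
\]
We call $\pi$ {\em $s$-admissible} if both points lie in $\bar L_q$.
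For fixed $s$ these triples form a convex set. For $U\in E_q$ put
\[
\pi(U)=(10|U|\be,\,U,\,0).
\]
This triple is $s$-admissible for all $|s|\le1/20$, because both points
are within $3|U|$ of $10|U|\be$.

\begin{lemma}\label{lem3}
There are absolute constants $c_0,C$ with the following property. Let
$|\sigma|\le1/20$, and suppose that $y=G(\sigma)U$, $y'=G(\sigma)U'$
and $\ve$ are as in Lemma \ref{lem2}. Then there is a polygonal path
$\pi_r=(P_r,W_r,W'_r)$, $r\in[0,1]$, from $\pi(U)$ to $\pi(U')$, of
length at most $C|U|/\ve^2$, whose edges are divided into types 0, 1
and 2 in such a way that for all $s$ with $|s|\le1/20$ and
$|s-\sigma|\le c_0\ve$:
\begin{description}
\item[\rm(i)] every $\pi_r$ is $s$-admissible;
\item[\rm(ii)] on edges of type 0 the difference $W-W'$ is constant;
\item[\rm(iii)] on edges of type 1 we have
$x(\pi_r,s)\in\partial L_q$, and $G(s)(\dot W-\dot W')$ is a positive
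multiple of an inward normal at this point;
\item[\rm(iv)] on edges of type 2 the same holds for $x'(\pi_r,s)$ and
$G(s)(\dot W'-\dot W)$.
\end{description}
The path is a Borel function of $(U,U',\sigma)$.
\end{lemma}
\begin{proof}
Put $c_0=c_1/12$, $R=16|y|/(c_1\ve)$ and $g=G(s-\sigma)$. Take a
nonzero edge $w$ of the line from Lemma \ref{lem2}, and let $v$ run
along it. If $w\in\partial L_q$, we attach to it the segment
\[
\pi=\big(RG(-\sigma)w/|w|,\ 0,\ -G(-\sigma)v\big),
\]
which we declare to be of type 1. On this segment
$x(\pi,s)=\rho J\nu$ and $x'(\pi,s)=\rho J\nu-gv$, where
$\nu=gw/|gw|\in\partial L_q$ and $\rho\ge R/2$. This gives (iii).
Since $\|g-I\|\le2c_0\ve$, we have
$\la gv,gw\ra\le-c_1\ve|v||w|/2$, and so
$\la\nu,-gv\ra\ge c_1\ve|v|/4$. Now (i) follows from (\ref{inside}).
If $-w\in\partial L_q$, we use instead the segment
\[
\pi=\big(-RG(-\sigma)w/|w|,\ G(-\sigma)v,\ 0\big)
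\]
of type 2, for which the roles of $x$ and $x'$ are exchanged.

In both cases $W-W'=G(-\sigma)v$. Connect $\pi(U)$, these segments in
their order, and $\pi(U')$ by straight edges. The two ends of a
connecting edge have the same $W-W'$, so it is of type 0, and it is
$s$-admissible by convexity. There are at most $C/\ve$ edges, each of
length at most $CR$. All the choices in this proof and in the previous
one can be made by fixed Borel rules.
\end{proof}

\section{Stability of reflected SDEs and the semimartingale property}

In this section each process is considered with the usual augmentation
of its natural filtration. We use the Bichteler--Dellacherie theorem in
the following form (see \cite[Theorem BD and Lemma 6.1]{BS}). A real
c\`adl\`ag adapted process $S$ is a semimartingale if and only if the
sums
\begin{equation}\label{bd}
\sum_{j=1}^Nh_j(S_{t_{j+1}}-S_{t_j})
\end{equation}
are bounded in probability. Here $N$ is arbitrary,
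$0\le t_1<\dots<t_{N+1}=1$ are deterministic, and $h_j$ is $\F_{t_j}$
measurable with $|h_j|\le1$.

\begin{theorem}\label{thm1}
For a c\`adl\`ag process $Z$ in $\R^m$ the following are equivalent.
\begin{description}
\item[\rm(i)] $Z$ is a semimartingale.
\item[\rm(ii)] For every convex domain $D$ satisfying (B), all
$b,f\in\Cb$ and all $x\in\bar D$, the sequence $\wh X^{n,x}_1$
converges in probability to some $X^x_1$, and for every bounded
$\cB\subset\bar D$ the family
\[
\Big\{\frac{|X^x_1-X^{x'}_1|}{|x-x'|}:\ x,x'\in\cB,\ x\ne x'\Big\}
\]
is bounded in probability.
\item[\rm(iii)] For $D=\R^{m+2}\times L_1$, all $b,f\in\Cb$ and every
bounded $\cB\subset\bar D$,
\[
\lim_{R\to\infty}\ \sup_{x,x'\in\cB}\ \liminf_{n\to\infty}
\PP\big(|\wh X^{n,x}_1-\wh X^{n,x'}_1|>R|x-x'|\big)=0 .
\]
\end{description}
If $Z$ is continuous, one may replace $\wh X$ by $\bar X$, and one may
replace convexity in (ii) by (A).
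\end{theorem}

\begin{proof}
The implication (ii)$\Rightarrow$(iii) is immediate.

(i)$\Rightarrow$(ii). Convergence follows from Remark \ref{rem2}. Let
$(X,K)$, $(X',K')$ be the solutions starting at $x\ne x'$, and put
$Y=X-X'$. The map $\phi(z,\cdot)$ has Lipschitz constant at most
$C|z|^2e^{C|z|}$. Hence $Y=Y_0+M+K-K'$, where
\[
M=\int(f(X_-)-f(X'_-))\,dZ+B,\qquad d|B|\le|Y_-|\,d\Gamma,
\]
and $\Gamma_t=C(t+[Z]^c_t+\sum_{s\le t}|\Delta Z_s|^2e^{C|\Delta Z_s|})$.
Also $d[M]\le|Y_-|^2d\Gamma'$ with
$\Gamma'=C[Z]+2\sum(\Delta\Gamma)^2$. Integration by parts gives
\[
d|Y|^2=2\la Y_-,dM\ra+d[M]+2\la Y,dK-dK'\ra-d[K-K'].
\]
Apply It\^o's formula to the concave function
$r\mapsto\log(r+|Y_0|^2)$ of $|Y|^2$, and use (\ref{mono}). We get
\begin{equation}\label{logest}
\log\frac{|Y_1|^2+|Y_0|^2}{2|Y_0|^2}
\le\int_0^1\la\gamma,dZ\ra+2\Gamma_1+\Gamma'_1
+\frac1{r_0}(|K|_1+|K'|_1),
\end{equation}
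where $\gamma$ is predictable and bounded by a constant depending only
on $f$. (If $r_0<\infty$, then $Z$ is continuous and $Y=Y_-$.) The
right-hand side is bounded in probability uniformly in $x,x'\in\cB$.

(iii)$\Rightarrow$(i). We treat both schemes together. Suppose that one
coordinate of $Z$, say $Z^1$, is not a semimartingale. We shall build a
single equation for which (iii) fails.

{\em Step 1. The strategies.} There is $\delta_0>0$ such that for every
$\ell\in\N$ some sum (\ref{bd}) satisfies
\begin{equation}\label{gain}
\PP\Big(\sum_{j=1}^Nh_j(Z^1_{t_{j+1}}-Z^1_{t_j})>\ell\Big)>3\delta_0 .
\end{equation}
Fix $\lambda\in(0,1]$ with
$\PP(\lambda\sup_t|Z^1_t|\ge1/80)<\delta_0$. The numbers $\delta_0$ and
$\lambda$ do not depend on $\ell$. The parameters chosen below do, but
we suppress this in the notation.

Let $I$ be the set of $t\in(0,1)$ with $\PP(\Delta Z_t\ne0)=0$. Its
complement in $(0,1)$ is countable. Inequality (\ref{gain}) survives
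changes of the sum which are small in probability. By right continuity
we may thus move $t_1,\dots,t_N$ slightly to the right, into $I$. Then
$h_j$ is almost surely measurable with respect to
$\sigma(Z_s:s\in I,\,s<t_j)$, so it is a limit in probability of
continuous functions of finitely many of these $Z_s$. After refining
the partition we may therefore assume that $t_1,\dots,t_N\in I$ and
$h_j=\varphi_j(Z_{t_1},\dots,Z_{t_j})$, where $\varphi_j$ is continuous
and $|\varphi_j|\le1$.

Let $0<\eta\le1/80$. Choose disjoint compact cubes $F_1,\dots,F_M$ of
diameter at most $\eta$ such that, with probability greater than
$1-\delta_0$, each of $Z_{t_1},\dots,Z_{t_{N+1}}$ lies in the interior
of one of them. (Shrink finitely many cubes of a lattice whose faces
these variables do not charge.) Let $z_j$ be the centre of the cube
containing $Z_{t_j}$. Let $\Omega'$ be the event that all $Z_{t_j}$ are
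in the interiors of cubes, $\lambda\sup_t|Z^1_t|<1/80$, and
\[
\sum_{j=1}^N\varphi_j(z_1,\dots,z_j)(z^1_{j+1}-z^1_j)>\ell .
\]
For all small $\eta$ we have $\PP(\Omega')>\delta_0$. We discard the
cubes which do not meet $\{\lambda|z^1|<1/80\}$. This does not change
$\Omega'$, and all remaining centres satisfy $\lambda|z^1|\le1/40$.

{\em Step 2. The intended motion.} For any sequence of centres
$z_1,\dots,z_{N+1}$ put $z_0=0$ and
$\Delta_j=\lambda(z^1_{j+1}-z^1_j)$, so that $|\Delta_j|\le1/20$.
Define vectors of $E_1$ by $U_0=u(0)$ and
\[
U_j^-=G(\Delta_{j-1})U_{j-1}\quad(j\le N+1),\qquad
U_j=e^{-1/N}|U_j^-|\,u(\varphi_j(z_1,\dots,z_j))\quad(j\le N).
\]
Then $|U_j|\le2^N$, and by Lemma \ref{lem1},
\begin{equation}\label{growth}
|U^-_{N+1}|\ge\exp(\lambda\ell/5-1)\qquad\mbox{on }\Omega'.
\end{equation}
Let $\bx(U)$ denote the pair of points $(10|U|\be+U,\,10|U|\be)$.

For $j\le N$ there is one input $v$ whose increments carry both points
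of the pair $G(\Delta_{j-1})\bx(U_{j-1})$ to those of $\bx(U_j)$
through the Skorokhod problem in $L_1$. Indeed, first translate the
pair along a straight line to $\bx(U_j^-)$. By convexity this needs no
reflection. Then let the points follow $x(\pi_r,0)$ and $x'(\pi_r,0)$,
where $\pi_r$ is the path of Lemma \ref{lem3} from $\pi(U_j^-)$ to
$\pi(U_j)$, with $\sigma=0$ and $\ve=1/N$. Put $dk=d(W-W')$ on edges of
type 1 and $dk'=d(W'-W)$ on edges of type 2, and let $dk,dk'$ vanish
elsewhere. These paths are normal along $x$ and $x'$, and
$dx-dk=dx'-dk'$. We take this as $dv$.

After a nondecreasing change of parameter, $v$ is smooth on $\R$ and
its derivative vanishes outside $[1/3,2/3]$. It depends only on the
word $\bi=(i_1,\dots,i_j)$ of the indices of the cubes with centres
$z_1,\dots,z_j$, so we call it $v_\bi$. Let $\Lambda$ be a bound for
the variations of these finitely many inputs.

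{\em Step 3. The equation.} Write the points of $\R^{m+5}$ as
$(t,\mu,z,y)\in\R\times\R\times\R^m\times E_1$. The coordinate $\mu$
will store the word $\bi$. Let $\psi$ be smooth, compactly supported
and equal to $1$ on the unit ball of $E_1$. Define $f$ by
\[
f(t,\mu,z,y)\,dZ=\big(0,\ 0,\ dZ,\ \lambda\psi(y)A(1)y\,dZ^1\big).
\]

Let $0<\theta\le1/80$ and $\kappa>0$. We call $[t_j,t_j+\kappa]$ the
$j$th window. Let $\Omega''$ be the part of $\Omega'$ on which, for
each $j\le N$, the closed ball of radius $\theta$ about $Z_{t_j}$ lies
in one cube and contains $Z_t$ for $|t-t_j|\le2\kappa$. If $\theta$,
and then $\kappa$, are small enough, the windows are disjoint subsets
of $(0,1)$ and $\PP(\Omega'')>\delta_0$.

We need three smooth functions. The function $\chi$ is supported in
$[-1/4,1/4]$ and equals $1$ near $0$. The function $\vartheta$ is
nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on
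$[1/3,\infty)$. The function $\iota$ is compactly supported on $\R^m$
and equals $i$ on $F_i$. Put $r_j(t)=(t-t_j)/\kappa$ and
$c(\bi)=\sum_ni_n(M+1)^{n-1}$. Different words have different integer
codes $c(\bi)$. Let $b_\ell=(0,b_\ell^\mu,0,b_\ell^y)$, where
\begin{align*}
b_\ell^\mu&=\alpha\,\chi(2^\ell\mu-1)\,\iota(z)
\sum_{j=1}^N(M+1)^{j-1}\frac d{dt}\vartheta(r_j(t)),\\
b_\ell^y&=\alpha'\chi(2^\ell\mu-1)\sum_{j=1}^N\
\sum_{\bi\in\{1,\dots,M\}^j}
\chi\Big(\frac{\mu-2^{-\ell}}\alpha-c(\bi)\Big)\frac d{dt}v_\bi(r_j(t)).
\end{align*}
Choose $\alpha>0$ so small that
$\|b_\ell^\mu\|_{C^\ell}\le2^{-\ell}$ and $\chi(2^\ell\mu-1)=1$ for
$0\le\mu-2^{-\ell}\le\alpha(M+1)^N$. Then choose $\alpha'>0$ so small
that $\|b_\ell^y\|_{C^\ell}\le2^{-\ell}$ and $\alpha'R_0<1$, where
$R_0=22+6N\Lambda$. The fields $b_\ell$ have disjoint supports in
$\mu$, and
\[
b=(1,0,0,0)+\sum_{\ell\ge1}b_\ell\in\Cb .
\]

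Start the scheme at the two points $x_\ell,x'_\ell$ of the form
$(0,2^{-\ell},0,\alpha'y)$, where $y$ is one of the points of
$\bx(U_0)$. They lie in a bounded set independent of $\ell$, and
$|x_\ell-x'_\ell|=\alpha'$. From now on we work on $\Omega''$, with
$n>3/\kappa$. The $z$ coordinate of the scheme is $\bar Z^n$. During
the $j$th window it stays within $\theta$ of $Z_{t_j}$, hence in one
cube $F_{i_j}$. By induction, after the first third of this window we
have exactly $\mu=2^{-\ell}+\alpha c(i_1,\dots,i_j)$. Therefore, as
long as $|y|\le1$, the process $\Xi=y/\alpha'$ satisfies
\[
d\Xi=A(1)\Xi\,dS+dv+dk,\qquad S=\lambda\bar Z^{n,1}.
\]
Here $k$ is the rescaled reflection term,
$dv=d[v_{(i_1,\dots,i_j)}(r_j(t))]$ in the $j$th window, and $dv=0$
outside the windows. Equivalently,
\begin{equation}\label{duh}
\Xi_t=G(S_t-S_s)\Xi_s+\int_{(s,t]}G(S_t-S_r)\,d(v+k)_r ,\qquad s\le t.
\end{equation}
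All the matrices in this formula have norm at most $2$.

{\em Step 4. The scheme follows the intended motion.} We first bound
$k$, using the fact that $G$ preserves the cone. For $\wh X$, apply
(\ref{duh}) on one step of the grid. It shows that the distance from
$\Xi$ to $\bar L_1$ during the step, and the jump of $k$ at its end,
are at most twice the variation of $v$ over the step. For $\bar X$, the
paths $\Xi$ and $k$ are Lipschitz by Remark \ref{rem1}(a). For almost
every $t$, the functions $r\mapsto\la\Xi_r,\dot k_t\ra$ and
$s\mapsto\la G(s)\Xi_t,\dot k_t\ra$ have minima at $r=t$ and $s=0$.
Hence $\dot k$ is orthogonal to $\dot\Xi$ and to $A(1)\Xi$, which gives
$|\dot k|\le|\dot v|$.

In both cases $k$ is constant between the windows, it has variation at
most $2\Lambda$ in each window, and $\Xi\in\bar L_1$ at the ends of the
windows. By (\ref{duh}) with $s=0$ we have $|\Xi|\le R_0$. So $|y|<1$
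at all times, and the cut-off $\psi$ plays no role.

By (\ref{duh}) again, inside a window the increment of $\Xi$ from $t_j$
differs from that of $v+k$ by at most $4\theta(R_0+3\Lambda)$.
Moreover $k$ is normal along $\Pi(\Xi)$, and
$\sup_t|\Pi(\Xi_t)-\Xi_t|\to0$ as $n\to\infty$, uniformly on
$\Omega''$. Use (\ref{tanaka}) to compare $\Pi(\Xi)$ with the
corresponding solution from Step 2, whose reflection term has variation
at most $\Lambda$. For large $n$, the distance between the two grows
over the window by at most $C'\sqrt\theta$, where $C'$ depends only on
$N$ and $\Lambda$.

On each of the $N+1$ intervals complementary to the windows, $\Xi$ is
multiplied by $G(\Delta)$ and the intended point by $G(\Delta_j)$,
where $|\Delta-\Delta_j|\le2(\eta+\theta)$. The intended point has norm
at most $11\cdot2^N$. So the error is at most doubled, and then
increased by $C2^N(\eta+\theta)$. It follows that at time $1$ the two
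copies of $\Xi$ are within
\[
C4^N(\eta+\theta)+2^{N+1}C'\sqrt\theta
\]
of the two points of $G(\Delta_N)\bx(U_N)$, where $C$ is absolute. The
parameters were chosen in the order
$N,\eta,\Lambda,\theta,\kappa,\alpha,\alpha'$, so we can make this
bound less than $1$. The two points of $G(\Delta_N)\bx(U_N)$ differ by
$U^-_{N+1}$. By (\ref{growth}), for all large $n$,
\begin{equation}\label{final}
\PP\Big(|\wh X_1^{n,x_\ell}-\wh X_1^{n,x'_\ell}|
\ge(e^{\lambda\ell/5-1}-2)\,|x_\ell-x'_\ell|\Big)>\delta_0 ,
\end{equation}
and the same holds for $\bar X$. Since $\ell$ is arbitrary, (iii)
fails.
\end{proof}

A sequence $\{Z^{(i)}\}$ of semimartingales satisfies (UT) if the sums
(\ref{bd}), formed with the coordinates of all the $Z^{(i)}$, are
jointly bounded in probability. This is the hypothesis of the stability
theorems of \cite{Sl}.

\begin{corollary}\label{cor1}
Let $\{Z^{(i)}\}$ be semimartingales in $\R^m$ such that
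$\{\sup_t|Z^{(i)}_t|\}$ is bounded in probability. Let $X^{(i),x}$ be
the solution of (\ref{sde}) driven by $Z^{(i)}$. Then $\{Z^{(i)}\}$
satisfies (UT) if and only if, for all $D,b,f,\cB$ as in Theorem
\ref{thm1}(ii), the quotients $|X_1^{(i),x}-X_1^{(i),x'}|/|x-x'|$ are
bounded in probability uniformly in $i$ and in distinct $x,x'\in\cB$.
\end{corollary}
\begin{proof}
Under (UT), the variables $[Z^{(i)}]_1$ and the integrals of uniformly
bounded predictable processes are bounded in probability (see
\cite{JMP}). So (\ref{logest}) with $r_0=\infty$ gives a uniform bound.
If (UT) fails, then for one fixed coordinate (\ref{gain}) holds with a
process $Z^{(i_\ell)}$ depending on $\ell$. One $\lambda$ serves for
all these processes. Construct $b_\ell$ for $Z^{(i_\ell)}$ as above,
and let $n\to\infty$ in (\ref{final}) using Remark \ref{rem2}.
\end{proof}

\begin{corollary}\label{cor2}
Let $B^H$ be a fractional Brownian motion of index $H\in(0,1)$, and let
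$B$ be an independent Brownian motion. Statement (ii) of Theorem
\ref{thm1} holds for $B^H$ if and only if $H=1/2$, and for $B+B^H$ if
and only if $H\in\{1/2\}\cup(3/4,1)$. It holds for a deterministic
c\`adl\`ag path if and only if the path has bounded variation.
\end{corollary}
\begin{proof}
These are exactly the cases in which the processes are semimartingales.
For $B^H$ and $B+B^H$ see Cheridito \cite{Ch}.
\end{proof}

\section{Uniqueness and approximations of Wong--Zakai type for rough
drivers}

Fix $p\ge1$ and let
$\T=\bigoplus_{i=0}^{\lfloor p\rfloor}(\R^m)^{\otimes i}$, with a
Euclidean norm. By a rough path we mean a weak geometric $p$-rough path
$\bz$ in the sense of \cite{FV}, regarded as a continuous path in $\T$
with $\bz_0=1$. For $p<2$ this is just a continuous path of finite
$p$-variation. We write $\bz_{s,t}=\bz_s^{-1}\otimes\bz_t$. The $p$th
power $\omega(s,t)$ of the homogeneous $p$-variation of $\bz$ on
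$[s,t]$ is continuous and superadditive. We write $z^n\to\bz$ if the
$z^n$ are Lipschitz paths whose canonical lifts converge uniformly to
$\bz$ with bounded $p$-variations. Every rough path is such a limit.

\begin{remark}\label{rem3}{\rm(\cite[Chapters 10 and 11]{FV})
For $f\in\Cb$ the equation $dx=f(x)\,d\bz$ generates a flow of smooth
diffeomorphisms $\Phi_t$. Put $\Phi_{s,t}=\Phi_t\circ\Phi_s^{-1}$ for
all $s,t$.

(a) If $s\le t$ and $\omega(s,t)\le1$, then
\[
\|\Phi_{s,t}^{\pm1}-{\rm id}\|_{C^1}\le C\omega(s,t)^{1/p},\qquad
\Big|\Phi_{s,t}(x)-x-\sum_wf_w(x)\bz^w_{s,t}\Big|\le C\omega(s,t).
\]
The sum is over words $w=(i_1,\dots,i_j)$ with $1\le j\le p$, and
$f_w=f_{i_1}\cdots f_{i_j}{\rm id}$. The constant depends only on $p$,
the dimensions and $\|f\|_{C^{\lfloor p\rfloor+2}}$.

(b) If $z^n\to\bz$, then the maps $\Phi^n_{s,t}$ and their first
derivatives converge to those of $\Phi_{s,t}$, uniformly in $(s,t,x)$.}
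\end{remark}

Let $V$ be a continuous path of bounded variation, and let $b\in\Cb$ be
matrix valued. We consider the equation
\begin{equation}\label{rde}
dX=f(X)\,d\bz+b(X)\,dV+dK,\qquad X_0=x .
\end{equation}
As in \cite{Ga}, we define solutions by variation of constants. A
continuous pair $(X,K)$ solves (\ref{rde}) if $K$ is normal along $X$
and, with $B=\int b(X)\,dV+K$,
\begin{equation}\label{def}
X_t=\Phi_t(\widetilde X_t),\qquad
\widetilde X_t=x+\int_0^tD\Phi_s(\widetilde X_s)^{-1}\,dB_s .
\end{equation}
For Lipschitz drivers this is the usual notion. By the chain rule, for
fixed $t$ the path $r\mapsto\Phi_{r,t}(X_r)$ has bounded variation, and
\begin{equation}\label{chain}
d_r\,\Phi_{r,t}(X_r)=D\Phi_{r,t}(X_r)\,dB_r .
\end{equation}

Now let $\bZ$ be a random rough path adapted to some filtration
$(\F_t)$. A {\em logarithmic arbitrage} for $\bZ$ is a sequence of
stopping times $1\ge\tau_1\ge\tau_2\ge\dots$, together with
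$\F_{\tau_{j+1}}$ measurable $h_j\in\T$ with $|h_j|\le1$, which
satisfies (\ref{arb}). If $\bZ$ is a semimartingale, no such sequence
exists, because the sums in (\ref{arb}) are increments of one
continuous stochastic integral.

\begin{theorem}\label{thm2}
Let $\bZ$ be an adapted rough path and let $q=\dim\T$. The following
are equivalent.
\begin{description}
\item[\rm(i)] There is no logarithmic arbitrage for $\bZ$.
\item[\rm(ii)] For every $D$ satisfying (A), all $b,f\in\Cb$, every
continuous adapted $V$ of bounded variation and every $x\in\bar D$, any
two adapted solutions of (\ref{rde}) are indistinguishable.
\item[\rm(iii)] The same is true for $D=\R^{2q+2}\times L_q$ and $b$
equal to the identity matrix.
\end{description}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii).

(i)$\Rightarrow$(ii). Let $(X,K)$ and $(X',K')$ be adapted solutions,
and put $Y=X-X'$ and $\Xi=(X,X')$. Since $X$ determines $K$, it is
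enough to show that $Y=0$. Suppose that $\PP(Y\not\equiv0)>0$. For
$l\in\N$ put
\[
\sigma_l=\inf\{t:|Y_t|\ge2^{-l}\}\wedge1,\qquad
F_l(x,x')=\log(1+4^l|x-x'|^2),
\]
and let $R_t=\omega(0,t)+|V|_t+|K|_t+|K'|_t$. We claim that there are
continuous adapted processes $H^l$ with $|H^l_s|\le C|\bZ_s^{-1}|$ such
that
\begin{equation}\label{step}
F_l(\Xi_t)-F_l(\Xi_s)\le\la H^l_s,\bZ_t-\bZ_s\ra+C(R_t-R_s)
\end{equation}
whenever $s\le t\le\sigma_l$ and $\omega(s,t)\le4^{-lp}$. The constant
$C$ does not depend on $l$.

Let $\Psi_{s,t}=(\Phi_{s,t},\Phi_{s,t})$ act on pairs of points. By
(\ref{chain}),
\[
F_l(\Xi_t)-F_l(\Psi_{s,t}\Xi_s)
=\int_s^tDF_l(\Psi_{r,t}\Xi_r)\,D\Psi_{r,t}(\Xi_r)\,d(B,B')_r .
\]
The first two derivatives of $F_l$ are bounded by $C4^l$. So by Remark
\ref{rem3}(a) the integrand differs from $DF_l(\Xi_r)$ by at most $C$.
By (\ref{mono}) and the Lipschitz property of $b$,
\[
DF_l(\Xi)\,d(B,B')=\frac{2\cdot4^l\la Y,dB-dB'\ra}{1+4^l|Y|^2}\le C\,dR .
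\]

It remains to expand $F_l(\Psi_{s,t}\Xi_s)-F_l(\Xi_s)$. In the
variables $x$ and $\xi=2^l(x'-x)$, the flow $\Psi$ is generated by the
fields $(f(x),\,2^l(f(x+2^{-l}\xi)-f(x)))$, and $F_l=\log(1+|\xi|^2)$.
Adjoin $F_l$ as one more coordinate. We have $|\xi|\le1$ at time $s$,
and $|\xi|\le C$ along the flow by Remark \ref{rem3}(a). After a
cut-off in $\xi$, the fields are therefore bounded in
$C^{\lfloor p\rfloor+2}$ uniformly in $l$. Remark \ref{rem3}(a) now
gives
\[
F_l(\Psi_{s,t}\Xi_s)-F_l(\Xi_s)
\le\sum_wa^l_w(\Xi_s)\bZ^w_{s,t}+C\omega(s,t),
\]
where the $a_w^l$ are continuous and bounded uniformly in $l$. As
$\bZ_{s,t}-1=\bZ_s^{-1}\otimes(\bZ_t-\bZ_s)$, this proves (\ref{step}).

Let $\Theta_t=t+\omega(0,t)$ and $M_l=\lceil l4^{lp}\rceil$. Split
$[\sigma_{l+1},\sigma_l]$ into $M_l$ intervals, possibly degenerate, at
the times when $\Theta-\Theta_{\sigma_{l+1}}$ reaches $i4^{-lp}$,
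$0<i<M_l$, each truncated at $\sigma_l$. For $l\ge\Theta_1$, inequality
(\ref{step}) applies to all these intervals. List the intervals of all
levels from right to left as $[\tau_{j+1},\tau_j]$, $j\in\N$. The level
$l(j)$ of the $j$th interval is deterministic, and $l(j)\ge c\log j$.
Choose $\Lambda$ so that the event
\[
\Omega_0=\{Y\not\equiv0\}\cap\{\sup_{l,s}|H^l_s|\le\Lambda\}
\]
has positive probability. Put $h_j=H^{l(j)}_{\tau_{j+1}}/\Lambda$ if
this vector has norm at most $1$, and $h_j=0$ otherwise.

On $\Omega_0$, for large $l$, the increment of $F_l(\Xi)$ over
$[\sigma_{l+1},\sigma_l]$ equals $\log(8/5)$, and its increment over
any $[s,\sigma_l]$ is nonnegative. Summing (\ref{step}) we obtain
\[
\Lambda\sum_{j=1}^n\la h_j,\bZ_{\tau_j}-\bZ_{\tau_{j+1}}\ra
\ge l(n)\log(8/5)-O(1)\qquad\mbox{on }\Omega_0 .
\]
This is a logarithmic arbitrage, contrary to (i).

(iii)$\Rightarrow$(i). Let $(\tau_j,h_j)$ be a logarithmic arbitrage,
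and let $\tau=\lim\tau_j$. We identify $\T$ with $\R^q$ and construct
two solutions explicitly.

{\em Step 1. The equation.} There are $\lambda>0$, a ball
$\cB\subset\T$ and a point $\zeta_*\in\T$ such that the following event
$\Omega_0$ has positive probability: the lower limit in (\ref{arb})
exceeds $30/\lambda$, the path $\bZ$ stays in $\cB$, and
$\lambda|\bZ_\tau-\zeta_*|<1/80$. On $\Omega_0$ we have $\tau<1$.

Choose $\chi\in\Cb(\T,\T)$ with $|\chi|\le1/40$ and
$\chi(\zeta)=\lambda(\zeta-\zeta_*)$ for
$\lambda|\zeta-\zeta_*|\le1/80$. Let $g_1,\dots,g_m$ be smooth
compactly supported fields on $\T$ with $g_i(\zeta)=\zeta\otimes e_i$
near $\bar\cB$, where $(e_i)$ is the basis of $\R^m$. Let $\zeta_t$
solve $d\zeta=g(\zeta)\,d\bZ$ with $\zeta_0=1$, and put
$S_t=\chi(\zeta_t)$. The process $S$ is adapted and has finite
$p$-variation, and $\zeta_t=\bZ_t$ on $\Omega_0$.

For $(\zeta,v,y)\in\T\times E_q\times E_q$ put
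$A_i=A(D\chi(\zeta)g_i(\zeta))$ and
\[
f_i(\zeta,v,y)=\big(g_i(\zeta),\ A_iv,\ JA_iv+A_i(y-Jv)\big).
\]
When $\zeta$ starts at $1$, the flow of these fields multiplies both
$v$ and $y-Jv$ by $G(S_t-S_0)$. This is clear for Lipschitz drivers,
and follows in general by approximation. All trajectories used below
stay in a fixed ball in $(v,y)$. We cut off the last two components of
$f_i$ outside a larger ball, so that $f\in\Cb$.

Let $\pi=(P,W,W')$ be a continuous process with $\pi_0=0$ and with
variation bounded by a fixed constant. Then
\begin{equation}\label{pair}
X_t=(\zeta_t,\ G(S_t)P_t,\ x(\pi_t,S_t)),\qquad
X'_t=(\zeta_t,\ G(S_t)P_t,\ x'(\pi_t,S_t))
\end{equation}
start at $(1,0,0)$. By the form of the flow, $X$ satisfies (\ref{def})
with
\[
dB=\big(0,\ G(S)\,dP,\ JG(S)\,dP+G(S)\,dW\big),
\]
and $X'$ satisfies it with the process $B'$ obtained by putting $W'$
for $W$.

{\em Step 2. The size of the difference.} Put
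$\Delta_j=S_{\tau_j}-S_{\tau_{j+1}}$,
$\gamma_j=\la h_j,\Delta_j\ra/5$, $\ve_j=1/(2j^2)$, and
\[
\rho_j=\inf_{n\ge j}\ n^{-6}\exp\sum_{i=j}^{n-1}(\gamma_{i+1}-\ve_i),
\qquad U_j=\rho_jG(-S_{\tau_{j+1}})u(h_j).
\]
These variables are $\F_{\tau_{j+1}}$ measurable, and
\begin{equation}\label{rho}
\rho_j=\min\big(j^{-6},\ \rho_{j+1}\exp(\gamma_{j+1}-\ve_j)\big).
\end{equation}
So the $\rho_j$ are either all zero or all positive. On $\Omega_0$ we
have $\Delta_j=\lambda(\bZ_{\tau_j}-\bZ_{\tau_{j+1}})$ for large $j$.
Hence $\sum_{i\le n}\gamma_i\ge6\log n-O(1)$, and the $\rho_j$ are
positive there.

Suppose that they are positive, and take $\sigma=S_{\tau_{j+1}}$. By
Lemma \ref{lem1}, the vectors
\[
y=G(\sigma)U_{j+1}=\rho_{j+1}G(\Delta_{j+1})u(h_{j+1}),\qquad
y'=G(\sigma)U_j=\rho_ju(h_j)
\]
lie in $\Sigma$, and
$\rho_{j+1}e^{\gamma_{j+1}}\le|y|\le\frac{11}{10}\rho_{j+1}$. Since
$\rho_{j+1}\le j^{-6}$ and $|\gamma_{j+1}|\le1/100$, it follows from
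(\ref{rho}) that $\ve_j\le\log(|y|/|y'|)\le1$. Lemma \ref{lem3} thus
gives an $\F_{\tau_{j+1}}$ measurable path $\pi^j$ from $\pi(U_{j+1})$
to $\pi(U_j)$, of length at most $Cj^{-2}$. If the $\rho_j$ vanish, put
$\pi^j=0$.

{\em Step 3. The timing.} Keep $S$ and the filtration constant after
time $1$. Let $\Theta_t$ now be the sum of $t$ and the $p$th power of
the $p$-variation of $S$ on $[0,t]$. Put $d_j=(c_0\ve_j/2)^p$ and
\[
I_j=\{t:\ d_{j+1}\le\Theta_t-\Theta_{\tau_{j+1}}\le d_j\}.
\]
The interval $I_{j+1}$ precedes $I_j$, these intervals accumulate at
$\tau$, and
\begin{equation}\label{close}
|S_t-S_{\tau_{j+1}}|\le c_0\ve_j/2,\qquad t\in I_j .
\end{equation}
We run through $\pi^j$ during $I_j$. More precisely, let $r_j(t)$ be
the number $(\Theta_t-\Theta_{\tau_{j+1}}-d_{j+1})/(d_j-d_{j+1})$
truncated to $[0,1]$, and let
\[
\pi_t=\sum_{j\ge1}\big(\pi^j_{r_j(t)}-\pi^j_0\big).
\]
This process is continuous and adapted, and its variation is at most
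$C\sum j^{-2}$. It vanishes up to time $\tau$, and it equals $\pi(U_j)$
from the end of $I_j$ until the next interval begins.

By (\ref{close}) and Lemma \ref{lem3}, $\pi_t$ is $S_t$-admissible for
all $t$. So the processes (\ref{pair}) take values in $\bar D$. Put
$dK=(0,0,G(S)\,d(W-W'))$ on edges of type 1 and
$dK'=(0,0,G(S)\,d(W'-W))$ on edges of type 2, and let $dK,dK'$ vanish
elsewhere. By the same lemma, $K$ and $K'$ are normal along $X$ and
$X'$, and $B-K=B'-K'$. Call this process $V$. Then $(X,K)$ and
$(X',K')$ are adapted solutions of the same equation (\ref{rde}). On
$\Omega_0$, for large $j$, the interval $I_j$ ends at some $t<1$, and
$X_t-X'_t=(0,0,G(S_t)U_j)\ne0$. Thus (iii) fails.
\end{proof}

For deterministic drivers we can add existence and approximation. We
say that data $(x_n,V^n,z^n)$ converge to $(x,V,\bz)$ if $x_n\to x$ in
$\bar D$, the $V^n$ are continuous with $|V^n-V|_1\to0$, and
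$z^n\to\bz$. Under (A) and (B), equation (\ref{rde}) with data
$(x_n,V^n,z^n)$ has a unique solution $(X^n,K^n)$, by Remark
\ref{rem2}. The proof of the next lemma adapts Saisho's estimate of the
variation \cite{Sa}. For $p<3$, existence of solutions is due to Aida
\cite{A1,A2}.

\begin{lemma}\label{lem4}
Assume (A) and (B). If the data converge, then $\{(X^n,K^n)\}$ is
relatively compact in the uniform norm, and every limit point solves
(\ref{rde}).
\end{lemma}
\begin{proof}
Let $\eta>0$ be small. By Remark \ref{rem3} there is $\theta>0$ such
that $\|\Phi^n_{t,s}-{\rm id}\|_{C^1}\le\eta$ and
$\|b\|_\infty|V^n|_{[s,t]}\le\eta$ for all $n$ and
$s\le t\le s+\theta$. Fix $s$, drop the index $n$, and put
\[
\xi_t=\Phi_{t,s}(X_t)-X_s,\qquad R_t=\sup_{s\le r\le t}|X_r-X_s| .
\]
Then $|\xi_t-(X_t-X_s)|\le\eta$. By (\ref{chain}), $d\xi=(I+E)\,dB$
with $\|E\|\le\eta$. While $R_t<\min(1,\delta/2)$, one vector
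$\mathbf l$ from (B) serves for all the normals met on $[s,t]$. Taking
the inner product of $\xi_t$ with $\mathbf l$ we get
\[
|K|_{[s,t]}\le2\beta(R_t+3\eta).
\]
By (\ref{normal}),
\[
|\xi_t|^2=2\int_s^t\la\xi,d\xi\ra
\le4\eta(R_t+\eta)+(R_t^2/r_0+6\eta)|K|_{[s,t]} .
\]
Hence $R_t^2\le C(\eta+R_t^2)(R_t+\eta)$, where $C$ depends only on
$D$. For small $\eta$ this forces $R_t\le C'\eta$ or $R_t\ge c$. By
continuity the first case holds on the whole of $[s,s+\theta]$. Thus
$\{X^n\}$ and $\{|K^n|\}$ are equicontinuous.

Let $(X^n,K^n,|K^n|)\to(X,K,\mu)$ uniformly along a subsequence. By
Remark \ref{rem3}(b), (\ref{def}) passes to the limit. So does the
inequality of measures
$\la y-X^n,dK^n\ra+|y-X^n|^2d|K^n|/(2r_0)\ge0$, for each $y\in\bar D$.
Write $dK=\nu\,d\mu$ and let $y$ range over a countable dense set. For
$d\mu$-almost every $t$ we obtain
\[
\la y-X_t,\nu_t\ra+|y-X_t|^2/(2r_0)\ge0,\qquad y\in\bar D .
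\]
If $\nu_t\ne0$, this implies $X_t\in\partial D$ and
$\nu_t/|\nu_t|\in\cN_{X_t}$. So $K$ is normal along $X$.
\end{proof}

\begin{theorem}\label{thm3}
For a deterministic rough path $\bz$ the following are equivalent.
\begin{description}
\item[\rm(i)] For every nonincreasing sequence $\{t_j\}$ in $[0,1]$,
\[
\liminf_{n\to\infty}\frac1{\log n}\sum_{j=1}^n|\bz_{t_j}-\bz_{t_{j+1}}|=0 .
\]
\item[\rm(ii)] For every $D$ satisfying (A) and (B), and all $b,f,V,x$,
equation (\ref{rde}) has exactly one solution.
\item[\rm(iii)] For all such $D,b,f,V,x$, the sequence $\{(X^n,K^n)\}$
converges uniformly whenever the data converge to $(x,V,\bz)$.
\end{description}
\end{theorem}
\begin{proof}
On a one-point probability space, (i) says that there is no logarithmic
arbitrage. So Theorem \ref{thm2} and Lemma \ref{lem4} give
(i)$\Leftrightarrow$(ii)$\Rightarrow$(iii).

Suppose that (i) fails, and consider the two solutions (\ref{pair}).
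Take $z^n\to\bz$, and define $\zeta^n,S^n$ with $z^n$ in place of
$\bZ$. Let $j_n\to\infty$ so slowly that
$\sup_t|S^n_t-S_t|\le c_0\ve_{j_n}/2$ for large $n$. Replace $\pi$ by
the constant $\pi(U_{j_n})$ up to the end of $I_{j_n}$. By
(\ref{close}), Lemma \ref{lem3} still applies with $s=S^n_t$ on $I_j$,
$j<j_n$. The formulas of the previous construction then give two
solutions driven by $z^n$ and by a common $V^n$. Their starting points
tend to $(1,0,0)$, we have $|V^n-V|_1\to0$, and the solutions tend to
$X$ and $X'$ respectively. Using the two starting points alternately,
we see that (iii) fails.
\end{proof}

\begin{remark}{\rm
(a) The scalar path $z_t=t\sin(1/t)$ has finite $p$-variation for every
$p>1$, but it violates (i): take $1/t_j=(j+\frac12)\pi$. Its time
reversal $z_{1-t}-z_1$ satisfies (i), since for it the sums in (i) are
bounded in $n$. So the class of good drivers is not invariant under
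time reversal, and cannot be described by a modulus of continuity or a
variation norm.

(b) The path $t\sin(1/t)/\log(e/t)$ has variation $O(\log\log n)$ on
$[1/n,1]$ and is bounded by $1/n$ on $[0,1/n]$. Hence it satisfies (i).
As its variation is infinite, Corollary \ref{cor2} shows that some of
the solutions which it drives are not locally Lipschitz in $x$. Thus
Lipschitz continuity in Theorem \ref{thm1} cannot be weakened to
continuity.

(c) Our necessity proofs use the vertex of the cone, and we make no
such claim for smooth domains or polyhedra. For orthants the class of
good drivers is larger, by \cite{FS}. For random rough paths, Theorem
\ref{thm2} concerns uniqueness only, and in contrast with Theorem
\ref{thm1} the equation used to prove necessity has a random drift.}
\end{remark}

\end{document}
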